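\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimb}{dim_B}
\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\udimb}{\overline{dim}_B}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\newcommand{\ba}{{\bf a}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\mathcal L^{d\mathcal A}}

\begin{document}

\title[Record times]{Random affine code tree fractals and record times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Hausdorff, packing and box counting dimensions
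of a typical random affine code tree fractal in $\R^d$ are determined by the
zero of the pressure. The measure needed for the lower bound is a limit of the
natural weights along the record times of the partition function. The proof
uses no Falconer-Sloan condition, no net measures and no decomposition of
trees, and it does not need a uniform lower bound for the singular values.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Many dimension formulae for iterative constructions identify the dimension as
the zero of a pressure. The upper bound then comes from a natural covering.
For the lower bound one has to find a measure which gives no cylinder much
more mass than its weight in the partition function. In the conformal case the
weights are essentially multiplicative and a Gibbs measure will do. In the
affine case they are only submultiplicative, and finding the measure is the
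main difficulty.

For a single affine iterated function system, Falconer \cite{F88} obtained the
measure from a net measure on the code space. He deduced the dimension formula
for almost all translation vectors when the linear parts have norms below
$1/3$, and Solomyak \cite{S} relaxed this bound to $1/2$. Random versions with
independent choices at different vertices were studied by Jordan, Pollicott
and Simon \cite{JPS} and by Falconer and Miao \cite{FM}. The random affine code
tree fractals of J\"arvenp\"a\"a, J\"arvenp\"a\"a, K\"aenm\"aki, Koivusalo,
Stenflo and Suomala \cite{JJKKSS}, which are modelled on $V$-variable fractals
\cite{BHS}, are of a different kind. No independence is required. Instead there
are infinitely many neck levels, at which all subtrees coincide, and the law of
the tree is ergodic under the shift from one neck to the next.

For this model the dimension formula was proved in \cite{JJKKSS} in the plane
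under extra hypotheses. J\"arvenp\"a\"a, J\"arvenp\"a\"a, Li and Stenflo
\cite[Theorem 3.2]{JJLS} proved it in $\R^d$, assuming that the condition
$C(s)$ of Falconer and Sloan \cite{FS} holds with positive probability. That
condition makes the partition function nearly supermultiplicative.
J\"arvenp\"a\"a, J\"arvenp\"a\"a, Wu and Wu \cite[Theorem 3.5]{JJWW} later
removed the condition, and theirs is the closest earlier result. They
introduce a neck net measure and compare its critical exponent with the
affinity dimension by means of a Frostman lemma. To relate this exponent to
the pressure, they select efficient coverings on a large set by Egorov's
theorem, decompose the code tree into good and bad subtrees, and estimate the
partition function by induction over the decomposition.

Here we prove the formula (Theorem~\ref{main}) without either of these
mechanisms. Let $W_m(\omega)$ be the partition function of the tree $\omega$ at
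its $m$-th neck, let $\mu_m$ be the probability measure given by the normalised
weights at that neck, and let $\Xi$ be the shift. For a vertex $u$ at the
$n$-th neck, $n\le m$, submultiplicativity alone gives
\[
\mu_m[u]\le\Phi^s(T_u)\,\frac{W_{m-n}(\Xi^n\omega)}{W_m(\omega)},
\]
where $\Phi^s(T_u)$ is the weight of $u$. In \cite{JJLS} the quotient is
estimated for all large $m$, and this is where $C(s)$ enters. However, to pass
to a limit measure one only needs infinitely many $m$. We use those $m$ for
which the quotient is at most one for every $n\le m$, and call them record
times. If the pressure is positive, then with positive probability there are
infinitely many of them. This is a lemma of Karlsson and Margulis \cite{KM}
from multiplicative ergodic theory, and we prove it in a few lines. The point
of the present note is that this lemma produces the required measure at once.

Section~\ref{records} contains the lemma on record times. In
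Section~\ref{codetree} we describe the model, state the theorem and prove it.
The existence of the pressure and the transversality and covering estimates go
back to \cite{F88,S,JJKKSS}, but they are proved here as well. Thus we rely
only on the ergodic theorems of Birkhoff and Kingman, the submultiplicativity
of the singular value function and textbook facts about dimensions.

\section{Record times}\label{records}

Throughout this section $\Xi$ is a measure preserving transformation of a
probability space $(X,P)$, and $g_0,g_1,\dots$ are real-valued measurable
functions on $X$ with $g_0=0$. One should think of $g_m(x)$ as the gain over
the time interval from $0$ to $m$, so that $g_{m-n}(\Xi^nx)$ is the gain from
$n$ to $m$. The largest gain over intervals ending at $m$ exceeds the
corresponding quantity with the first step removed only if it is attained by
the whole interval. Linear growth forces this to happen often.

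\begin{definition}
An integer $m\ge1$ is a \emph{record time} for $x\in X$ if
\[
g_{m-n}(\Xi^nx)\le g_m(x)\quad\text{for all }0\le n\le m.
\]
\end{definition}

\begin{lemma}\label{recordlemma}
Suppose that $g_m\le h+g_{m-1}\circ\Xi$ for all $m\ge1$, where $h\ge0$ is
integrable, and that $\liminf_{m\to\infty}g_m/m>0$ almost everywhere. Then the
set of points with infinitely many record times has positive measure.
\end{lemma}

\begin{proof}
Put $G_m=\max_{0\le n\le m}g_{m-n}\circ\Xi^n$, so that $G_m\ge0$ and $G_0=0$.
The points for which $m$ is a record time form the set $E_m=\{G_m=g_m\}$. On
$E_m$ we have $G_m=g_m\le h+G_{m-1}\circ\Xi$. Outside $E_m$ the maximum is
attained at some $n\ge1$, so $G_m=G_{m-1}\circ\Xi$. Hence
$G_m\le G_{m-1}\circ\Xi+h\mathbf 1_{E_m}$, and the invariance of $P$ gives
\[
\frac1m\int G_m\,dP\le\frac1m\sum_{j=1}^m\int_{E_j}h\,dP.
\]
If almost every point belonged to only finitely many $E_j$, then
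$\int_{E_j}h\,dP\to0$ by dominated convergence, and the right hand side would
tend to zero. Fatou's lemma would then give $\liminf G_m/m=0$ almost
everywhere, which is impossible because $G_m\ge g_m$.
\end{proof}

\begin{remark}
For subadditive cocycles this statement is due to Karlsson and Margulis
\cite[Section 4]{KM}, who derive it from a combinatorial lemma of F.~Riesz.
Integrating a running maximum, as above, is the device of Garsia's proof of the
maximal ergodic theorem \cite{G}.
\end{remark}

\section{Random affine code tree fractals}\label{codetree}

The model is that of \cite{JJKKSS,JJLS}, in slightly lighter notation. For each
$\lambda$ in an index set $\Lambda$ we are given non-singular linear maps
$T_1^\lambda,\dots,T_{M_\lambda}^\lambda$ of $\R^d$. We assume that
$1\le M_\lambda\le M$ and $\Vert T_i^\lambda\Vert\le\overline\sigma<1$, with $M$
and $\overline\sigma$ independent of $\lambda$ and $i$. Different maps may share
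a translation vector. To record this, each pair $(\lambda,i)$ has a class
$\kappa(\lambda,i)\in\{1,\dots,\mathcal A\}$, and
\begin{equation}\label{classes}
\kappa(\lambda,i)\ne\kappa(\lambda,j)\quad\text{whenever }i\ne j.
\end{equation}
A parameter $\ba=(a_1,\dots,a_{\mathcal A})\in\R^{d\mathcal A}$ determines the
affine maps $f_i^\lambda(x)=T_i^\lambda x+a_{\kappa(\lambda,i)}$. We write
$|\ba|_\infty=\max_\gamma|a_\gamma|$.

A \emph{code tree} $\omega$ is a tree of finite words, rooted at the empty
word, in which every vertex $u$ has a label $\omega(u)\in\Lambda$ and the
children of $u$ are the words $ui$ with $1\le i\le M_{\omega(u)}$. Let
$\Sigma_l^\omega$ be the set of vertices at level $l$, that is, of length
$|u|=l$. Let $\Sigma^\omega$ be the compact space of infinite paths
$\bi=i_1i_2\cdots$, and put $\bi_l=i_1\cdots i_l$. The paths through a vertex
$u$ form the cylinder $[u]$, which is both open and closed. Starting from the
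identity at the root, define
\[
T^\omega_{ui}=T^\omega_uT_i^{\omega(u)}\quad\text{and}\quad
f^\omega_{ui}=f^\omega_u\circ f_i^{\omega(u)}.
\]
The \emph{code tree fractal} is $A_\ba^\omega=Z_\ba^\omega(\Sigma^\omega)$, where
\begin{equation}\label{series}
Z_\ba^\omega(\bi)=\lim_{l\to\infty}f^\omega_{\bi_l}(0)
 =\sum_{l=0}^\infty T^\omega_{\bi_l}\,a_{\kappa(\omega(\bi_l),i_{l+1})}.
\end{equation}
The subtree at a vertex $u$ is the code tree $\omega_u$ with labels
$\omega_u(v)=\omega(uv)$. It satisfies
\begin{equation}\label{subtree}
T^\omega_{uv}=T^\omega_uT^{\omega_u}_v\quad\text{and}\quad
Z_\ba^\omega([u])=f_u^\omega(A_\ba^{\omega_u}).
\end{equation}
We drop the superscript $\omega$ when only one tree is involved.

Let $\widetilde\Omega$ be the space of code trees equipped with a list of
\emph{neck levels} $0=N_0<N_1<N_2<\cdots$. This means that, for each $m$, the
subtree $\omega_u$ is the same for all $u\in\Sigma_{N_m}^\omega$. From now on
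$\omega$ stands for a tree together with its list. The \emph{shift} $\Xi$ maps
$\omega$ to the common subtree at level $N_1$, with the list
$(N_{m+1}-N_1)_{m\ge0}$. The topology of $\widetilde\Omega$ is generated by the
sets obtained by prescribing $N_1,\dots,N_m$ and the labels of the vertices $u$
with $|u|<N_m$. Then $\Xi$ is continuous, and the functions $N_m$ and
$S^\omega(l,s)$ (defined below) are locally constant. We use only their
measurability.

Let $\sigma_1(T)\ge\dots\ge\sigma_d(T)>0$ be the singular values of a
non-singular linear map $T$. For $0\le s\le d$ the \emph{singular value
function} is
\[
\Phi^s(T)=\prod_{j=1}^d\sigma_j(T)^{\theta_j},\quad\text{where }
\theta_j=\min\{1,\max\{0,s-j+1\}\}.
\]
The exponents $\theta_j$ lie in $[0,1]$ and add up to $s$. In particular,
$\Phi^s(T_u)\le\overline\sigma^{s|u|}\le1$. By \cite[Lemma 2.1]{F88},
$\Phi^s(TU)\le\Phi^s(T)\Phi^s(U)$. The partition function and the
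\emph{pressure} are
\[
S^\omega(l,s)=\sum_{u\in\Sigma^\omega_l}\Phi^s(T^\omega_u)\quad\text{and}\quad
p^\omega(s)=\lim_{l\to\infty}\frac{\log S^\omega(l,s)}l,
\]
whenever the limit exists. For a fixed $s$ we abbreviate
$W_m(\omega)=S^\omega(N_m(\omega),s)$, so that $W_0=1$.

Submultiplicativity and \eqref{subtree} give two bounds for the total weight of
the descendants of a vertex $u$:
\begin{align}
\sum_{v:\,uv\in\Sigma_k}\Phi^s(T_{uv})&\le\Phi^s(T_u)\,M^{k-l}
 &&\text{if }u\in\Sigma_l\text{ and }l\le k,\label{crude}\\
\sum_{v:\,uv\in\Sigma_{N_m}}\Phi^s(T_{uv})&\le\Phi^s(T_u)\,W_{m-n}(\Xi^n\omega)
 &&\text{if }u\in\Sigma_{N_n}\text{ and }n\le m.\label{neck}
\end{align}

For the rest of the paper, $P$ is an ergodic $\Xi$-invariant Borel probability
measure on $\widetilde\Omega$ with $b=\int N_1\,dP<\infty$. Since
$N_m=\sum_{j=0}^{m-1}N_1\circ\Xi^j$, Birkhoff's theorem gives $N_m/m\to b\ge1$
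almost surely. Denote by $l^-$ the largest neck level not exceeding $l$, and by
$l^+$ the smallest neck level not less than $l$. It follows that, almost surely,
\begin{equation}\label{gaps}
l^+-l^-=o(l)\quad\text{as }l\to\infty.
\end{equation}

The following is the part of \cite[Theorem 4.3]{JJKKSS} that we need.

\begin{theorem}\label{pexists}
For each $s\in[0,d]$ there is $p(s)\in[-\infty,\infty)$ such that
$p^\omega(s)=p(s)$ almost surely. Moreover, $p(0)\ge0$ and
$p(t)\le p(s)+(t-s)\log\overline\sigma$ for $0\le s\le t\le d$.
\end{theorem}

\begin{proof}
Put $g_m=\log W_m$. By \eqref{neck} and \eqref{crude},
\begin{equation}\label{subadd}
g_m\le g_n+g_{m-n}\circ\Xi^n\ \text{ for }n\le m,\quad\text{and}\quad
g_1\le N_1\log M.
\end{equation}
Kingman's theorem \cite{K} says that if a sequence over an ergodic system
satisfies the first inequality and the positive part of $g_1$ is integrable,
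then $g_m/m$ converges almost surely to a constant in $[-\infty,\infty)$. Hence
so does $g_m/N_m$, and we call its limit $p(s)$. By \eqref{crude},
\[
M^{-(l^+-l)}S(l^+,s)\le S(l,s)\le M^{l-l^-}S(l^-,s),
\]
so \eqref{gaps} gives $p^\omega(s)=p(s)$. The remaining claims follow from
$S(l,0)\ge1$ and $\Phi^t(T_u)\le\overline\sigma^{(t-s)|u|}\Phi^s(T_u)$.
\end{proof}

Define
\[
s_*=\sup\{s\in[0,d]\mid p(s)\ge0\}.
\]
By Theorem~\ref{pexists}, $p(s)>0$ for $0\le s<s_*$ and $p(s)<0$ for
$s_*<s\le d$. We can now state the dimension formula. The Hausdorff, packing
and box counting dimensions are written $\dimH$, $\dimp$ and $\dimb$.

\begin{theorem}\label{main}
Let $\overline\sigma<\frac12$, and let $P$ be an ergodic $\Xi$-invariant Borel
probability measure on $\widetilde\Omega$ with $\int N_1\,dP<\infty$. Then for
$P$-almost all $\omega$,
\[
\dimH(A_\ba^\omega)=\dimp(A_\ba^\omega)=\dimb(A_\ba^\omega)=s_*
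\]
for $\Leb$-almost all $\ba\in\R^{d\mathcal A}$.
\end{theorem}

\begin{remark}
In \cite{JJLS} and \cite{JJWW} it is also assumed that
$\sigma_d(T_i^\lambda)\ge\underline\sigma>0$ for all $\lambda$ and $i$. The
dimension is given there as $\min\{s_0,d\}$, where $s_0$ is the zero of the
pressure, regarded as a strictly decreasing function on $[0,\infty)$. Comparing
signs on $[0,d]$ shows that $\min\{s_0,d\}=s_*$. Thus Theorem~\ref{main}
contains \cite[Theorem 3.2]{JJLS}, as well as the dimension formula of
\cite{JJWW}. Without $\underline\sigma$ the pressure may take the value
$-\infty$, which is why we define $s_*$ by a change of sign.
\end{remark}

A simple example shows why the proof cannot rest on supermultiplicativity.

\begin{example}
Take $d=2$ and $0<\beta<\alpha<\frac12$. Consider two systems of $M$ maps. All
linear parts equal $\diag(\alpha,\beta)$ in the first system and
$\diag(\beta,\alpha)$ in the second. At each level a fair coin selects one
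system for the whole level, and $N_m=m$. The coordinate axes are invariant, so
$C(1)$ fails. If the first system is chosen $n$ times and then the second one
$n$ times, then for $s=1$
\[
W_{2n}(\omega)=(\beta/\alpha)^n\,W_n(\omega)W_n(\Xi^n\omega).
\]
On the other hand, the law of large numbers gives
$p(s)=\log M+\frac s2\log(\alpha\beta)$, and by Theorem~\ref{main} the typical
dimension is $\min\{2,-2\log M/\log(\alpha\beta)\}$.
\end{example}

The proof of Theorem~\ref{main} uses two lemmas. The first is the key step. The
measures $\mu_m$ in its proof are those of \cite{JJLS}, and the passage from
neck levels to all levels is as in \cite[Proposition 3.2]{JJWW}. What is
different is the choice of the subsequence.

\begin{lemma}\label{measure}
Let $0<s<s_*$. There is a Borel set $\Gamma\subset\widetilde\Omega$ with
$P(\Gamma)>0$ such that every $\omega\in\Gamma$ satisfies \eqref{gaps} and
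admits a Borel probability measure $\mu$ on $\Sigma^\omega$ with
\begin{equation}\label{frostman}
\mu[u]\le M^{l^+-l}\,\Phi^s(T_u)\quad\text{for all }l\ge0\text{ and }
u\in\Sigma^\omega_l.
\end{equation}
\end{lemma}

\begin{proof}
The functions $g_m=\log W_m$ satisfy $g_m/m\to b\,p(s)>0$ almost surely. By
\eqref{subadd}, Lemma~\ref{recordlemma} applies with $h=N_1\log M$. Therefore
the set $\Gamma$ of those $\omega$ which satisfy \eqref{gaps} and have
infinitely many record times has positive measure.

Fix $\omega\in\Gamma$. Let $\mu_m$ be a probability measure which gives mass
$\Phi^s(T_w)/W_m(\omega)$ to one point of each cylinder $[w]$ with
$w\in\Sigma_{N_m}$. If $m$ is a record time, $n\le m$ and $u\in\Sigma_{N_n}$,
then \eqref{neck} yields
\[
\mu_m[u]\le\Phi^s(T_u)\,\frac{W_{m-n}(\Xi^n\omega)}{W_m(\omega)}\le\Phi^s(T_u).
\]
Let $\mu$ be a weak* limit of $\mu_m$ along a subsequence of record times. As
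cylinders are open and closed, $\mu[u]\le\Phi^s(T_u)$ for every vertex $u$ at a
neck level. For an arbitrary $u\in\Sigma_l$, sum this over the descendants of
$u$ at level $l^+$ and apply \eqref{crude}.
\end{proof}

The second lemma is a form of the transversality estimate of Falconer
\cite{F88} and Solomyak \cite{S}; compare \cite[Lemma 3.1]{JJKKSS}. We write
$B_R=\{\ba\mid|\ba|_\infty\le R\}$.

\begin{lemma}\label{transversality}
Let $\overline\sigma<\frac12$, $0<t<s\le d$ and $R>0$. There is a constant $C$
such that, for every code tree and all distinct paths $\bi$ and $\bj$ with
longest common initial word $u$,
\[
\int_{B_R}|Z_\ba(\bi)-Z_\ba(\bj)|^{-t}\,d\ba\le C\,\Phi^s(T_u)^{-t/s}.
\]
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the classes of the two edges along which $\bi$ and
$\bj$ leave $u$. They are different by \eqref{classes}. By \eqref{series},
\[
Z_\ba(\bi)-Z_\ba(\bj)=T_uz,\qquad z=a_\alpha-a_\beta+H\ba,
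\]
where $H$ is linear and $|H\ba|\le2q|\ba|_\infty$ with
$q=\sum_{k\ge1}\overline\sigma^k<1$. In particular, $|z|\le4R$ on $B_R$.
Substitute $a_\alpha=y+x$ and $a_\beta=y-x$. With $y$ and the other translation
vectors fixed, $z$ is an affine function of $x$ whose linear part $L$ satisfies
$|Lx-2x|\le2q|x|$. Hence $|\det L|\ge(2-2q)^d$.

For $r>0$, the set $\{z\mid|z|\le4R\text{ and }|T_uz|\le r\}$ lies in a
rectangular box whose half-sides are
\[
\min\{4R,r/\sigma_j(T_u)\}\le(4R)^{1-\theta_j}(r/\sigma_j(T_u))^{\theta_j},
\quad j=1,\dots,d.
\]
Its volume is therefore at most a constant times $(r/\rho)^s$, where
$\rho=\Phi^s(T_u)^{1/s}$. Integrating first over $x$ and then over the
remaining variables, which range in a bounded set, we get
\[
\Leb\{\ba\in B_R\mid|T_uz|\le r\}\le C'\min\{1,(r/\rho)^s\},
\]
with $C'$ depending only on $d$, $\mathcal A$, $R$, $s$ and $q$. Consequently
the integral in the statement is at most
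\[
C't\int_0^\infty r^{-t-1}\min\{1,(r/\rho)^s\}\,dr=\frac{C's}{s-t}\,\rho^{-t}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The Hausdorff dimension of a bounded set is at most its packing and lower box
counting dimensions, and these are at most its upper box counting dimension
$\udimb$ (see \cite[Chapter 3]{F}). So it suffices to bound $\dimH$ from below
and $\udimb$ from above by $s_*$.

\emph{The lower bound.} We may assume that $s_*>0$. Fix $0<t<s<s_*$, and take
$\omega\in\Gamma$ and $\mu$ as in Lemma~\ref{measure}. At neck levels
\eqref{frostman} gives $\mu[u]\le\overline\sigma^{s|u|}$, so $\mu$ has no atoms
and the diagonal is $\mu\times\mu$-null. Group the pairs of distinct paths by
their longest common initial word. By Lemma~\ref{transversality},
\eqref{frostman} and \eqref{gaps}, for every $R>0$,
\begin{align*}
\int_{B_R}\iint\frac{d\mu(\bi)\,d\mu(\bj)}{|Z_\ba(\bi)-Z_\ba(\bj)|^t}\,d\ba
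&\le C\sum_{l=0}^\infty\sum_{u\in\Sigma_l}\mu[u]^2\,\Phi^s(T_u)^{-t/s}\\
&\le C\sum_{l=0}^\infty M^{l^+-l}\sum_{u\in\Sigma_l}\mu[u]\,\Phi^s(T_u)^{1-t/s}\\
&\le C\sum_{l=0}^\infty M^{l^+-l}\,\overline\sigma^{(s-t)l}<\infty.
\end{align*}
Thus, for almost all $\ba$, the image of $\mu$ under $Z_\ba$ has finite
$t$-energy. A compact set carrying a probability measure of finite $t$-energy
has Hausdorff dimension at least $t$ (see \cite[Theorem 4.13]{F}). Hence for
every $\omega\in\Gamma$ we have $\dimH(A_\ba^\omega)\ge t$ for almost all $\ba$.

By ergodicity, for almost every $\omega$ there is $n$ with
$\Xi^n\omega\in\Gamma$. By \eqref{subtree}, $A_\ba^\omega$ contains a
non-singular affine image of $A_\ba^{\Xi^n\omega}$, so again
$\dimH(A_\ba^\omega)\ge t$ for almost all $\ba$. Letting $t$ and $s$ tend to
$s_*$ along sequences proves the lower bound.

\emph{The upper bound.} This is a variant of the covering argument of
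\cite{F88}. We may assume that $s_*<d$. Fix $s_*<s\le d$ and let
$k=\lceil s\rceil$. Since $p(s)<0$, almost every $\omega$ satisfies
$K=\sum_{l\ge0}S^\omega(l,s)<\infty$. Fix such an $\omega$, any $\ba$, and
$0<r<1$. Every path has a shortest initial word whose linear part has $k$-th
singular value at most $r$. This word is non-empty, so we may write it as $ui$,
where
\[
\sigma_k(T_{ui})\le r<\sigma_k(T_u).
\]
By \eqref{series}, the attractors of all subtrees lie in the ball of radius
$2|\ba|_\infty$ about the origin. So, by \eqref{subtree}, $Z_\ba([ui])$ lies in
a rectangular box with sides $4|\ba|_\infty\sigma_j(T_{ui})$, $j=1,\dots,d$.
For $j\ge k$ we have $\sigma_j(T_{ui})\le r$. For $j<k$ we have
$\sigma_j(T_{ui})\le\sigma_j(T_u)$ and $\sigma_j(T_u)>r$. The number of cubes
of side $r$ needed to cover the box is therefore at most
\[
C_\ba\prod_{j<k}\frac{\sigma_j(T_u)}r
\le C_\ba\prod_{j\le k}\Bigl(\frac{\sigma_j(T_u)}r\Bigr)^{\theta_j}
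=C_\ba\,\Phi^s(T_u)\,r^{-s},
\]
where $C_\ba$ depends only on $\ba$ and $d$. Each vertex $u$ has at most $M$
children, so $A_\ba^\omega$ can be covered by at most $C_\ba MKr^{-s}$ cubes of
side $r$. Hence $\udimb(A_\ba^\omega)\le s$ for all $\ba$. Letting $s$ decrease
to $s_*$ along a sequence finishes the proof.
\end{proof}

\end{document}
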